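\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[The term $E^3_{0,2}$ for the genus 3 Torelli group]{A short proof of infinite generation of the term $E^3_{0,2}$ for the genus~3 Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The action of the genus~$3$ Torelli group on the complex of cycles gives a spectral sequence that converges to the homology of this group. Gaifullin proved that its term~$E^3_{0,2}$ is not finitely generated. We give a short proof of this theorem. The proof also covers coefficients in~$\Z/2$, a case left open in the original paper. We evaluate Gaifullin's homomorphisms on the image of~$d^2$ by splitting a central extension over the stabilizers of edges. We then add these homomorphisms in infinite families, within which the values cancel.
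\end{abstract}

\maketitle

\section{Introduction}

The \textit{Torelli group}~$\I_g$ of a closed oriented surface~$S_g$ of genus~$g$ is the kernel of the action of the mapping class group~$\Mod(S_g)$ on~$H_1(S_g;\Z)$. It is free of infinite rank for $g=2$ (Mess~\cite{Mes92}) and finitely generated for $g\ge3$ (Johnson~\cite{Joh83}). The question of its finite presentability has motivated much of the work on its second homology.

A basic tool in this work is the \textit{complex of cycles}~$\B_g$ of Bestvina, Bux, and Margalit~\cite{BBM10}, a contractible complex on which $\I_g$ acts without rotations. For a coefficient ring~$R$, the action gives a spectral sequence
\begin{equation}\label{eq_ss}
E^1_{p,q}=\bigoplus_{P}H_q\bigl(\Stab_{\I_g}(P);R\bigr)\quad\Longrightarrow\quad H_{p+q}(\I_g;R),
\end{equation}
where $P$ runs over representatives of the orbits of $p$-cells.

\begin{theorem}\label{thm_main}
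Let $g=3$, and let $R$ be either~$\Z$ or~$\Z/2$. Then the term~$E^3_{0,2}$ of~\eqref{eq_ss} is not finitely generated.
\end{theorem}

For $R=\Z$ this is the main theorem of Gaifullin~\cite[Theorem~1.1]{Gai21}, whose proof is the only earlier one known to us. That proof depends on divisibility by~$4$, and the case $R=\Z/2$ is stated there as open.

Gaifullin constructs homomorphisms $\vartheta_A\colon E^1_{0,2}\to\Z/2$, indexed by certain bases~$A$ of Lagrangian subgroups. He shows that, for $R=\Z$, each of them vanishes on the images of~$d^1$ and~$d^2$ \cite[Theorem~4.3]{Gai21}. We use the same homomorphisms, but we neither need nor reprove this vanishing on the image of~$d^2$ for an individual~$A$. Instead we find a formula for $\vartheta_A\circ d^2$ and show that suitable infinite sums of the~$\vartheta_A$ kill the image of~$d^2$. This removes the hardest part of the original argument, the analysis modulo~$4$ with a second weight function. Moreover, the formula comes from comparing explicit splittings of one central extension. This replaces the long computations with bar chains and the extended Birman--Craggs homomorphisms.

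No result of~\cite{Gai21} is assumed below, but several of its ideas are kept. Besides the homomorphisms~$\vartheta_A$, these are the use of Mess's theorem in Lemma~\ref{lem_nu}, the free group in Subsection~\ref{ss_odd}, and the maximal weight argument in Lemma~\ref{lem_plain}, whose weight goes back to Hatcher and Margalit~\cite{HaMa12}. The set of edges in Subsection~\ref{ss_a} is related to the correction terms in~\cite[Proposition~10.2]{Gai21}. Detecting abelian cycles by products of Birman--Craggs homomorphisms is an idea of Brendle and Farb~\cite{BrFa07}.

Let us mention some later results, none of which is used here. Vladimirov~\cite{Vla25} showed that the abelian cycles appearing below have order~$2$ in~$H_2(\I_3;\Z)$. Gaifullin proved that $H_2(\I_g;\Z)$ is finitely generated, first for $g\ge4$~\cite{Gai26a} and then for $g=3$~\cite{Gai26b}. Since $E^4_{0,2}$ embeds in~$H_2(\I_3;\Z)$, the infinite generation in Theorem~\ref{thm_main} for $R=\Z$ does not survive the differential~$d^3$.

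\section{Scheme of the proof of Theorem~\ref{thm_main}}

Put $S=S_3$, $\I=\I_3$, $\B=\B_3$, $H=H_1(S;\Z)$, and $\F=\Z/2$. Congruences in~$H$ are modulo~$2H$. Unless stated otherwise, the spectral sequence has coefficients in~$\F$.

The complex~$\B$ is built from a primitive class $x\in H$, and its cells correspond to oriented multicurves. Let $\CH$ be the set of all unordered bases $A=\{a_1,a_2,a_3\}$ of Lagrangian subgroups of~$H$ such that
\begin{equation}\label{eq_x}
x=n_1a_1+n_2a_2+n_3a_3,\qquad n_1,n_2,n_3>0.
\end{equation}
An \textit{$A$-vertex} is a vertex of~$\B$ whose multicurve consists of three curves in the classes $a_1,a_2,a_3$. For $a\in H$, let $\Xi_a$ be the set of all $A\in\CH$ such that $a\in A$ and $n_1,n_2,n_3$ are odd.

In Section~\ref{s_theta} we define $\vartheta_A\colon E^1_{0,2}\to\F$, which is zero outside the summands of the $A$-vertices. In Section~\ref{s_cells} we define homomorphisms $z_{A,a}\colon E^1_{2,1}\to\F$ for $a\in A$. They count separating twists in the stabilizers of certain triangles at the $A$-vertices. The theorem follows from two propositions.

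\begin{propos}\label{prop_1}
Let $A\in\CH$.

\textnormal{(a)} The summand of an $A$-vertex contains a class~$\xi_A$ that is the reduction of an integral class and satisfies $\vartheta_A(\xi_A)=1$.

\textnormal{(b)} The homomorphism~$\vartheta_A$ vanishes on the image of~$d^1$. If $y\in E^1_{2,1}$ and $d^1y=0$, then
$$
\vartheta_A(d^2y)=\sum_{a\in A}z_{A,a}(y).
$$
\end{propos}

\begin{propos}\label{prop_2}
Let $y\in E^1_{2,1}$ and $d^1y=0$.

\textnormal{(a)} For each $A\in\CH$, the three values $z_{A,a}(y)$, $a\in A$, are equal.

\textnormal{(b)} For each $a\in H$, we have $\sum_{A\in\Xi_a}z_{A,a}(y)=0$.
\end{propos}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $\Theta_a=\sum_{A\in\Xi_a}\vartheta_A$. This sum is finite on each element of~$E^1_{0,2}$, and it vanishes on the image of~$d^1$. If $y\in E^1_{2,1}$ and $d^1y=0$, then the two propositions give
$$
\Theta_a(d^2y)=\sum_{A\in\Xi_a}3z_{A,a}(y)=0.
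$$
So $\Theta_a$ descends to~$E^3_{0,2}$. Extend $x$ to a basis $x,a,b$ of a Lagrangian subgroup, and put
$$
A_m=\{a+mx,\ b+mx,\ (1-2m)x-a-b\},\qquad m\in\Z.
$$
This is a basis of the same subgroup, and its elements add up to~$x$. Hence $A_l\in\Xi_{a+mx}$ exactly when $l=m$. Thus $\Theta_{a+mx}(\xi_{A_l})$ equals~$1$ for $l=m$ and~$0$ otherwise, and $E^3_{0,2}$ is infinite-dimensional.

Reduction modulo~$2$ is a morphism of spectral sequences, and each~$\xi_{A_l}$ comes from an integral class. So the integral term~$E^3_{0,2}$ has an infinite-dimensional image in the term with coefficients in~$\F$. It is therefore not finitely generated either.
\end{proof}

Proposition~\ref{prop_1} is proved in Sections~\ref{s_theta} and~\ref{s_proof1}, and Proposition~\ref{prop_2} in Section~\ref{s_proof2}. Both proofs use the lemma of Section~\ref{s_plain}.

\section{Preliminaries}

Curves are simple, closed, essential, and taken up to isotopy. We write $T_\gamma$ for a Dehn twist, and $T_{\gamma,\gamma'}=T_\gamma T_{\gamma'}^{-1}$ when $\{\gamma,\gamma'\}$ is a bounding pair. Such a pair cuts~$S$ into two two-holed tori, its \textit{sides}. The stabilizer in~$\I$ of a curve or multicurve~$M$ is denoted by~$\I_M$. Standard facts on mapping class groups can be found in~\cite{FaMa12}.

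\subsection{Complex of cycles}
We recall the construction from~\cite{BBM10}. A point of~$\B$ is a formal sum $\sum n_i\gamma_i$ with positive real coefficients such that $\sum n_i[\gamma_i]=x$. Here the~$\gamma_i$ are disjoint, pairwise non-isotopic oriented curves, and no nonempty subfamily of them has homology classes adding up to zero. In particular, all~$\gamma_i$ are non-separating, and the two curves of a bounding pair among them have the same class.

The space~$\B$ is a regular CW complex with one cell for each oriented multicurve $M=\bigcup\gamma_i$ that supports such a sum. This cell, also denoted by~$M$, is the convex polytope of all nonnegative solutions of $\sum n_i[\gamma_i]=x$. So whether $M$ is a cell depends only on the multiset~$[M]$ of the classes of its components. Faces are given by submulticurves, and
$$
\dim M=|M|-\rank\langle[M]\rangle=|\pi_0(S\setminus M)|-1.
$$
Elements of~$\I_M$ preserve each component of~$M$ and its orientation.

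\subsection{Spectral sequence}\label{ss_ss}
Let $R_q=\F[\I^{q+1}]$ be the homogeneous standard resolution. Then \eqref{eq_ss} is the spectral sequence of the double complex $B_{p,q}=C_p(\B;\F)\otimes_{\I}R_q$; see~\cite[Section~VII.7]{Bro82}. Denote by $\partial'$ and~$\partial''$ the differentials coming from the first and the second factor. For a cell~$K$ and $h\in\I_K$, the class of~$h$ in the summand~$H_1(\I_K;\F)$ is represented by $K\otimes(1,h)$. If $Y\in B_{2,1}$ represents~$y$ and $d^1y=0$, then $\partial'Y=\partial''W$ for some $W\in B_{1,2}$, and $\partial'W$ represents~$d^2y$.

We write $y_K\in H_1(\I_K;\F)$ for the components of $y\in E^1_{2,1}$. Sums over cells are always taken over representatives of $\I$-orbits.

\begin{lem}\label{lem_parity}
Let $y\in E^1_{2,1}$ and $d^1y=0$. Let $f\colon\I\to\F$ be a homomorphism and $\CE$ an $\I$-invariant set of edges. Then $\sum f(y_K)=0$, where the sum is over the $2$-cells~$K$ having an odd number of edges in~$\CE$.
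\end{lem}

\begin{proof}
Apply to~$d^1y$ the homomorphism $E^1_{1,1}\to\F$ that equals~$f$ on the summands of the edges in~$\CE$ and zero on the others.
\end{proof}

\subsection{Birman--Craggs homomorphisms}
By a \textit{form} we mean a function $\omega\colon H\to\F$ with $\omega(u+v)=\omega(u)+\omega(v)+u\cdot v$ and with zero Arf invariant. A form can take arbitrary values on a basis of a Lagrangian subgroup. Each form determines a homomorphism $\rho_\omega\colon\I\to\F$ with the following properties~\cite{BiCr78,Joh80a}. First, $\rho_\omega(ghg^{-1})=\rho_{\omega\circ g}(h)$ for $g\in\Mod(S)$. Second, let a curve~$\delta$ bound a one-holed torus with homology basis~$a,b$, and let $\{\gamma,\gamma'\}$ be a bounding pair of class~$c$ disjoint from this torus. Then
\begin{equation}\label{eq_BC}
\rho_\omega(T_\delta)=\omega(a)\omega(b),\qquad
\rho_\omega(T_{\gamma,\gamma'})=\bigl(\omega(c)+1\bigr)\omega(a)\omega(b).
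\end{equation}

If $\omega(v)=0$, then $\omega^v(u)=\omega(u)+u\cdot v$ is again a form, and we put $f_{\omega,v}=\rho_\omega+\rho_{\omega^v}$. For any curve~$\gamma$ with $[\gamma]\equiv v$, we have $\omega^v=\omega\circ T_\gamma$. Therefore
\begin{equation}\label{eq_f}
f_{\omega,v}(h)=\rho_\omega\bigl(T_{h(\gamma)}T_\gamma^{-1}\bigr)\quad\text{for }h\in\I;\qquad\text{in particular, }\ f_{\omega,v}|_{\I_\gamma}=0.
\end{equation}

\subsection{Stabilizers of curves}
Let $\eps$ be a non-separating curve. By Putman's theorem~\cite[Theorem~1.3]{Put07}, applied to~$S$ cut along~$\eps$, the group~$\I_\eps$ is generated by elements of three kinds:
\begin{enumerate}
\item twists~$T_\delta$ about separating curves disjoint from~$\eps$;
\item maps $T_{\eps',\eps}$;
\item maps $T_{\gamma,\gamma'}$, where $\gamma$ and $\gamma'$ are disjoint from~$\eps$ and different from it.
\end{enumerate}

\begin{lem}\label{lem_nu}
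If $\omega([\eps])=0$, then there is a unique homomorphism $\nu_{\eps,\omega}\colon\I_\eps\to\Z$ whose value on each of these generators~$h$ is $\rho_\omega(h)$, regarded as the integer~$0$ or~$1$. It vanishes on the generators of the third kind.
\end{lem}

\begin{proof}
Cutting along~$\eps$ and capping off the two holes gives a homomorphism $\I_\eps\to\I_2$. The form~$\omega$ descends to $H_1(S_2;\Z)=[\eps]^\perp/\langle[\eps]\rangle$ and still has zero Arf invariant. The group~$\I_2$ is freely generated by separating twists, one for each orthogonal splitting of~$H_1(S_2;\Z)$ into two summands of rank~$2$ \cite{Mes92}. Separating twists inducing the same splitting are conjugate in~$\I_2$~\cite{Joh80b}. Hence some homomorphism $\I_2\to\Z$ sends every separating twist to $\omega(a)\omega(b)\in\{0,1\}$, where $a,b$ is a basis of either summand. Let $\nu_{\eps,\omega}$ be the composition.

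Consider a generator of the third kind, or a twist~$T_\delta$ with $\eps$ inside the one-holed torus bounded by~$\delta$. Such an element becomes trivial in~$\I_2$. It is also killed by~$\rho_\omega$, since we may take $a=[\eps]$ in~\eqref{eq_BC}. The remaining generators $T_\delta$ and $T_{\eps',\eps}$ become separating twists, and \eqref{eq_BC} gives the required values.
\end{proof}

Thus $\nu_{\eps,\omega}$ reduces to~$\rho_\omega$ modulo~$2$. By uniqueness, $\nu_{g(\eps),\omega}(ghg^{-1})=\nu_{\eps,\omega}(h)$ for $g\in\I$.

\section{Cells of~$\B$ and their stabilizers}\label{s_cells}

Fix $A=\{a_1,a_2,a_3\}\in\CH$ and an $A$-vertex $N=\alpha_1\cup\alpha_2\cup\alpha_3$, where $[\alpha_i]=a_i$. Cutting~$S$ along~$N$ gives a sphere with six holes. Call them $p_i$ and~$q_i$, with $p_i$ on the left of~$\alpha_i$. We write $u_i$ for either of the holes $p_i,q_i$, and $u_i'$ for the other one. The letters $i,j,k$ denote a permutation of~$1,2,3$.

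An edge at~$N$ has the form $N\cup\eps$ with $\eps$ non-separating in~$S$. We call $\eps$, and the edge,
\begin{itemize}
\item \textit{even} if $\eps$ encloses two holes $u_i,u_j$; then $[\eps]=\pm a_i\pm a_j$;
\item \textit{odd} if $\eps$ encloses three holes $u_1,u_2,u_3$; then $[\eps]=\pm a_1\pm a_2\pm a_3$;
\item \textit{neutral} if $\eps$ encloses three holes $u_i,p_j,q_j$; then $[\eps]=a_i$.
\end{itemize}
Both endpoints of a neutral edge are $A$-vertices. Even and odd edges contain exactly one $A$-vertex, and we call them \textit{crossing} edges.

A $2$-cell at~$N$ has the form $K=N\cup\eps\cup\eps'$, and its edges at~$N$ are $N\cup\eps$ and $N\cup\eps'$. Two different curves that each enclose three holes must intersect. So we may assume that $\eps$ is even and encloses $u_i,u_j$. Up to swapping $i$ and~$j$, there are four possibilities for~$\eps'$, which we call the \textit{types} of~$K$ with respect to~$A$.
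\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline
type & $\eps'$ encloses & $\eps'$ is & distinguished curves\\
\hline
I & $u_i,u_j,u_k$ & odd & principal component $\eps$\\
II & $u_i',u_k$ & even & principal component $\alpha_i$\\
III & $u_i',u_j'$ & even & bounding pair $\{\eps,\eps'\}$\\
IV & $u_i,u_j,u_j'$ & neutral & bounding pair $\{\alpha_i,\eps'\}$\\
\hline
\end{tabular}
\end{center}
In each case $S\setminus K$ consists of two pairs of pants and a four-holed sphere~$\Sigma_K$. In types~I and~II there is no bounding pair, and the \textit{principal} component is the one adjacent to both pairs of pants. In types~III and~IV the two pairs of pants make up one side of the bounding pair. The only component inside the other side is~$\alpha_k$, which we call the \textit{loop} of~$K$.

Each of these cells has exactly two crossing edges. In types I--III they are $N\cup\eps$ and $N\cup\eps'$. In type~IV they are $N\cup\eps$ and $N'\cup\eps$, where $N'$ is the $A$-vertex obtained from~$N$ by replacing $\alpha_i$ with~$\eps'$.

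\begin{lem}\label{lem_gen}
\textnormal{(a)} If $K$ has type~I or~II and principal component~$\gamma$, then $\I_K$ is generated by the bounding pair maps $T_{\gamma,\gamma'}$ with $\gamma'\subset\Sigma_K$.

\textnormal{(b)} If $K$ has type~III, then $\I_K$ is generated by~$T_{\eps,\eps'}$ and the separating twists~$T_\delta$ with $\delta\subset\Sigma_K$.

\textnormal{(c)} If $M$ is an odd edge, then $S\setminus M$ consists of two four-holed spheres $\Sigma,\Sigma'$, and $\I_M$ is generated by the bounding pair maps~$T_{\eta,\eta'}$ with $\eta\subset\Sigma$ and $\eta'\subset\Sigma'$.
\end{lem}

\begin{proof}
Let $G\subset\Mod(S)$ be the subgroup preserving each oriented component of the multicurve. It is generated by the twists about these components and, for each complementary four-holed sphere, the twists about any two curves in it that meet exactly twice. The elements listed in the lemma generate a subgroup $G_0\subset\I$ that is normal in~$G$.

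Choose the first of the two curves in~$\Sigma_K$ to be homologous to~$\gamma$ in~(a), and separating in~(b). In~(c), choose $\eta_1,\eta_2\subset\Sigma$ and $\eta_1',\eta_2'\subset\Sigma'$ with $\eta_l'$ homologous to~$\eta_l$. Then $G/G_0$ is generated by the twists about the components of a single multicurve. In~(a) it is $K$ with the second curve added, in~(b) it is the same with $\eps'$ removed, and in~(c) it is $M\cup\eta_1\cup\eta_2'$. This multicurve has no separating components and no bounding pairs, so no nontrivial product of these twists lies in~$\I$ \cite{Vau02}. Hence $G\cap\I=G_0$.
\end{proof}

In case~(a), each non-principal component is a non-separating curve in a side of $\{\gamma,\gamma'\}$, so its class can serve as~$a$ in~\eqref{eq_BC}. This gives the following.
\begin{itemize}
\item[$(*)$] \textit{If $K$ has type~I or~II and $\rho_\omega|_{\I_K}\ne0$, then $\omega$ equals~$0$ on the principal component and~$1$ on the four others.}
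\end{itemize}

\begin{lem}\label{lem_mu}
Let $K$ be of type~III, with loop of class~$a$ and bounding pair of class~$c$. There is a unique homomorphism $\mu_K\colon\I_K\to\F$ with $\mu_K(T_{\eps,\eps'})=0$ and $\mu_K(T_\delta)=1$ for all separating $\delta\subset\Sigma_K$. It is the restriction of~$f_{\omega,v}$ whenever $v\in\langle A\rangle$ has an odd coefficient of~$a$, $\omega(v)=0$, and $\omega(a)=\omega(c)=1$.
\end{lem}

\begin{proof}
Such $v$ and~$\omega$ exist: take $v=a+c$. Each~$\delta$ bounds a one-holed torus that contains the loop and misses the other components. If $a,b$ is its homology basis, then $b\cdot v$ is odd. So \eqref{eq_BC} gives $f_{\omega,v}(T_\delta)=1$. Also $f_{\omega,v}(T_{\eps,\eps'})=0$, since $\omega(c)=\omega^v(c)=1$.
\end{proof}

For $y\in E^1_{2,1}$ and $a\in A$, we define
$$
z_{A,a}(y)=\sum\mu_K(y_K),
$$
where the sum is over the cells~$K$ that have type~III with respect to~$A$ and loop of class~$a$.

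\section{Cohomology classes $\theta_A$ and homomorphisms~$\vartheta_A$}\label{s_theta}

\subsection{A central extension}
Let $\Omega$ be the set of forms with $\omega(a_1)=\omega(a_2)=\omega(a_3)=1$. It has four elements $\omega_0,\dots,\omega_3$. If $c\equiv a_i+a_j$, then $\omega\mapsto\omega^c$ is a free involution of~$\Omega$. We call its two orbits the \textit{$c$-pairs}. The three classes $a_i+a_j$ give the three partitions of~$\Omega$ into pairs.

Identify $\F^\Omega$ with the set of subsets of~$\Omega$, and define a homomorphism $\rho\colon\I\to\F^\Omega$ by $\rho(h)=\{\omega:\rho_\omega(h)=1\}$. Let a curve~$\delta$ be disjoint from~$N$ and bound a one-holed torus that contains~$\alpha_k$, with homology basis $a_k,b$. Then $\rho_\omega(T_\delta)=\omega(b)$ for $\omega\in\Omega$, and $b\cdot a_i=b\cdot a_j=0$. Hence
\begin{equation}\label{eq_pair}
\rho(T_\delta)\text{ is an $(a_i+a_j)$-pair.}
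\end{equation}

Let $Q$ be the Clifford group generated by a central involution~$-1$ and elements $e_0,\dots,e_3$, with $e_l^2=1$ and $e_le_m=-e_me_l$ for $l\ne m$. For $O\subset\Omega$, let $e_O$ be the product of the~$e_l$ with $\omega_l\in O$, taken in increasing order. Then $Q=\{\pm e_O\}$ is a central extension of~$\F^\Omega$ by~$\{\pm1\}$. If $|O|=2$, then
\begin{equation}\label{eq_cliff}
e_O^2=-1,\qquad e_Ie_Oe_I^{-1}=(-1)^{|I\cap O|}e_O\quad\text{for all }I\subset\Omega.
\end{equation}

Put $\widetilde g=e_{\rho(g)}$ for $g\in\I$. Let $\theta_A\in H^2(\I;\F)$ be the class of the pullback of~$Q$ under~$\rho$. It is represented by the $\I$-invariant cocycle~$\varphi$ given by
\begin{equation}\label{eq_phi}
\widetilde{g_0^{-1}g_1}\cdot\widetilde{g_1^{-1}g_2}=(-1)^{\varphi(g_0,g_1,g_2)}\,\widetilde{g_0^{-1}g_2}.
\end{equation}
(This is the class $\sum_{l<m}\rho_{\omega_l}\rho_{\omega_m}$ of~\cite[Section~4]{Gai21}.) Define $\vartheta_A\colon E^1_{0,2}\to\F$ as evaluation of~$\theta_A$ on the summands of the $A$-vertices, and as zero on the other summands.

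\begin{proof}[Proof of Proposition~\ref{prop_1}\textnormal{(a)}]
Take curves $\delta_1,\delta_2$ disjoint from~$N$ that bound disjoint one-holed tori containing $\alpha_1,\alpha_2$, respectively. The commuting twists $T_{\delta_1},T_{\delta_2}$ define an abelian cycle in~$H_2(\I_N;\Z)$. Let $\xi_A$ be its reduction. By~\eqref{eq_pair}, the pairs $\rho(T_{\delta_1})$ and $\rho(T_{\delta_2})$ have exactly one element in common. So $\widetilde T_{\delta_1}$ and $\widetilde T_{\delta_2}$ anticommute, which means that $\vartheta_A(\xi_A)=1$.
\end{proof}

A \textit{lift} on a subgroup $G\subset\I$ is a homomorphism $s\colon G\to Q$ with $s(h)=\pm\widetilde h$ for all $h\in G$. We now construct a lift~$s_M$ on~$\I_M$ for each crossing edge~$M$, in such a way that
\begin{equation}\label{eq_equiv}
s_{g(M)}(ghg^{-1})=\widetilde g\,s_M(h)\,\widetilde g^{\,-1},\qquad g\in\I,\ h\in\I_M.
\end{equation}

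\subsection{Even edges}
Let $c=\pm a_i\pm a_j$. Fix one curve~$\eps_0$ in the class~$\pm c$. For a curve~$\eps$ in this class and a $c$-pair~$O$ with first element~$\omega$, put
$$
J_{\eps,O}=(-1)^{\rho_\omega(T_\eps T_{\eps_0}^{-1})}\,e_O,\qquad \nu_{\eps,O}=\nu_{\eps,\omega}.
$$
If $O,O'$ are the two $c$-pairs, then $e_O$ and~$e_{O'}$ commute, so
$$
s_\eps(h)=J_{\eps,O}^{\,\nu_{\eps,O}(h)}\,J_{\eps,O'}^{\,\nu_{\eps,O'}(h)}
$$
is a homomorphism $\I_\eps\to Q$. It is a lift, since $\rho_\omega=\rho_{\omega^c}$ on~$\I_\eps$ by~\eqref{eq_f}. For $g\in\I$, formulae \eqref{eq_f} and~\eqref{eq_cliff} give
$$
J_{g(\eps),O}=(-1)^{f_{\omega,c}(g)}J_{\eps,O}=\widetilde g\,J_{\eps,O}\,\widetilde g^{\,-1}.
$$
For an even edge $M=N\cup\eps$, let $s_M$ be the restriction of~$s_\eps$ to~$\I_M$. Then \eqref{eq_equiv} holds.

\begin{lem}\label{lem_compare}
Let $\{\eps,\eps'\}$ be a bounding pair of even curves of class~$c$, disjoint from~$N$. Put $t=T_{\eps',\eps}$ and $O=\rho(t)$. Then $O$ is a $c$-pair, and
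$$
s_\eps(t)=s_{\eps'}(t)=J_{\eps,O},\qquad s_{\eps'}(T_\delta)=-s_\eps(T_\delta)
$$
for every separating curve~$\delta$ disjoint from $N\cup\eps\cup\eps'$.
\end{lem}

\begin{proof}
Say $c=\pm a_i\pm a_j$. Curves~$\delta$ as in the statement exist, and each of them bounds a one-holed torus containing~$\alpha_k$. By \eqref{eq_BC} and~\eqref{eq_pair}, $O=\rho(T_\delta)$ is a $c$-pair. Lemma~\ref{lem_nu} gives
$$
s_\eps(t)=s_\eps(T_\delta)=J_{\eps,O},\qquad s_{\eps'}(t^{-1})=s_{\eps'}(T_\delta)=J_{\eps',O}.
$$
Since $\rho_\omega(t)=1$ for $\omega\in O$, we have $J_{\eps',O}=-J_{\eps,O}=J_{\eps,O}^{-1}$.
\end{proof}

\subsection{Odd edges}\label{ss_odd}
Let $M$ be an odd edge. Denote by~$\Sigma$ the component of $S\setminus M$ on the left of the curve of class~$a_1$, and by~$\Sigma'$ the other one. All non-peripheral curves in $\Sigma$ and~$\Sigma'$ are even. For such a curve~$\eta$, let $O(\eta)$ be the $[\eta]$-pair that does not contain~$\omega_0$.

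The group $\PMod(\Sigma)$ is free on two twists $T_{\eta_1},T_{\eta_2}$. Define $\kappa\colon\PMod(\Sigma)\to Q$ by $\kappa(T_{\eta_l})=e_{O(\eta_l)}$. By the lantern relation, every twist~$T_\eta$ is conjugate to $T_{\eta_1}$, $T_{\eta_2}$, or $(T_{\eta_1}T_{\eta_2})^{-1}$, according to how $\eta$ separates the holes. Hence $\kappa(T_\eta)=\pm e_{O(\eta)}$ for all~$\eta$. The element~$e_\Omega$ has order~$2$ and commutes with the image of~$\kappa$. So
$$
s_M(h)=\kappa(h|_\Sigma)\,e_\Omega^{\,\rho_{\omega_0}(h)}
$$
is a homomorphism $\I_M\to Q$. For a generator $t=T_{\eta,\eta'}$ from Lemma~\ref{lem_gen}(c), Lemma~\ref{lem_compare} shows that $\rho(t)$ is either $O(\eta)$ or its complement. In both cases $s_M(t)=\pm\widetilde t$. Thus $s_M$ is a lift.

Do this for one odd edge in each $\I$-orbit, and define the other lifts by~\eqref{eq_equiv}. This is consistent, because every lift satisfies~\eqref{eq_equiv} for $g\in\I_M$. For all odd edges we obtain the following.
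\begin{itemize}
\item[$(**)$] \textit{For fixed $\eta\subset\Sigma$, the element $s_M(T_{\eta,\eta'})$ depends only on $\rho(T_{\eta,\eta'})$.}
\end{itemize}

\section{Cells without bounding pairs}\label{s_plain}

\begin{lem}\label{lem_plain}
Let $y\in E^1_{2,1}$ and $d^1y=0$, and let $\omega$ be any form. If $D$ is the set of classes of a cell that has type~I or~II with respect to some $A\in\CH$, then
$$
r_D:=\sum_{[K]=D}\rho_\omega(y_K)=0.
$$
\end{lem}

\begin{proof}
Assume not. Only finitely many~$r_D$ are nonzero. Among the sets $A\in\CH$ contained in some~$D$ with $r_D\ne0$, choose one with the largest sum $n_1+n_2+n_3$ in~\eqref{eq_x}. Form a graph~$\Gamma$ by joining two classes $c,c'$ whenever $r_{A\cup\{c,c'\}}\ne0$, discarding isolated vertices. It is finite and nonempty.

Let $c$ be a vertex of~$\Gamma$, and let $\CE$ be the set of edges~$M$ of~$\B$ with $[M]=A\cup\{c\}$. A $2$-cell with an edge in~$\CE$ has two such edges if it contains a bounding pair, and one otherwise. So Lemma~\ref{lem_parity} says that $c$ has even degree. Therefore $\Gamma$ contains a circuit.

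The coordinates of~$c$ in the basis~$A$ are $0$ or~$\pm1$, and at least two are nonzero. They cannot all be nonpositive, since then $c$ and some of the~$a_i$ would add up to zero. If only the coordinate of~$a_i$ were positive, then replacing $a_i$ with~$c$ would give a set in~$\CH$ with a larger sum, contained in the same~$D$. So $c$ is one of the classes $a_i+a_j$ and $a_i+a_j\pm a_k$. By the table in Section~\ref{s_cells} and by~$(*)$, each edge of~$\Gamma$ is one of the following:
\begin{itemize}
\item $\{a_i+a_j,\ a_i+a_j\pm a_k\}$, of type~I, and then $\omega(a_1)=\omega(a_2)=\omega(a_3)=1$;
\item $\{a_i+a_j,\ a_i+a_k\}$, of type~II, and then $\omega(a_i)=0$ and $\omega(a_j)=\omega(a_k)=1$.
\end{itemize}
If an edge of type~II occurs, it is the only edge of~$\Gamma$. The six possible edges of type~I form a tree. In both cases $\Gamma$ has no circuit, a contradiction.
\end{proof}

\section{Proof of Proposition~\ref{prop_1}(b)}\label{s_proof1}

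Let $K$ be a $2$-cell containing an $A$-vertex, and let $M,M'$ be its crossing edges. The two lifts on~$\I_K$ differ by a homomorphism $o_K\colon\I_K\to\F$:
$$
s_M(h)=(-1)^{o_K(h)}s_{M'}(h).
$$
By~\eqref{eq_equiv}, we have $o_{g(K)}(ghg^{-1})=o_K(h)$ for $g\in\I$.

\begin{lem}\label{lem_d2}
The homomorphism~$\vartheta_A$ vanishes on the image of~$d^1$. If $y\in E^1_{2,1}$ and $d^1y=0$, then $\vartheta_A(d^2y)=\sum o_K(y_K)$, summed over the $2$-cells containing an $A$-vertex.
\end{lem}

\begin{proof}
Define $U\colon B_{0,2}\to\F$ by $U(N\otimes r)=\varphi(r)$ for $A$-vertices~$N$, and by zero for other vertices. Then $U$ induces~$\vartheta_A$.

Choose a crossing edge~$M$ in each orbit. Using representatives of the cosets $\I_Mg$, choose a map $s\colon\I\to Q$ with $s(g)=\pm\widetilde g$ and $s(hg)=s_M(h)s(g)$ for all $h\in\I_M$ and $g\in\I$. Define $\psi_M\colon R_1\to\F$ by
$$
s(g_0)^{-1}s(g_1)=(-1)^{\psi_M(g_0,g_1)}\,\widetilde{g_0^{-1}g_1}.
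$$
This cochain is $\I_M$-invariant, and its coboundary is~$\varphi$ by~\eqref{eq_phi}. So we can define $V\colon B_{1,1}\to\F$ by $V(g(M)\otimes gr)=\psi_M(r)$ for crossing edges, and by zero for other edges. The crossing edges are exactly those with an odd number of $A$-vertices. Hence
$$
U\partial'=V\partial''\quad\text{on }B_{1,2}.
$$
In particular, $U\partial'$ vanishes on $\ker\partial''$, which is the first assertion. In the notation of Subsection~\ref{ss_ss},
$$
\vartheta_A(d^2y)=U(\partial'W)=V(\partial''W)=V(\partial'Y).
$$

It remains to evaluate~$V$. Let $h\in\I_{g(M)}$. Then $V(g(M)\otimes(1,h))=\psi_M(g^{-1},g^{-1}h)$, and
$$
s(g^{-1})^{-1}s(g^{-1}h)=s(g^{-1})^{-1}\,s_M(g^{-1}hg)\,s(g^{-1})=s_{g(M)}(h)
$$
by~\eqref{eq_equiv}. So $V(g(M)\otimes(1,h))$ records the sign by which $s_{g(M)}(h)$ differs from~$\widetilde h$. Therefore $V\partial'(K\otimes(1,h))=o_K(h)$ if $K$ contains an $A$-vertex, and this value is zero otherwise. We may take $Y$ to be a sum of elements $K\otimes(1,h)$ with $h\in\I_K$, and the lemma follows.
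\end{proof}

We now compute the contribution of each type of cell to this sum.

\textsl{Type~IV.} Both lifts are restrictions of the same~$s_\eps$, so $o_K=0$.

\textsl{Type~III.} By Lemma~\ref{lem_compare}, $o_K=\mu_K$. These cells contribute $\sum_{a\in A}z_{A,a}(y)$.

\textsl{Type~II.} The generators in Lemma~\ref{lem_gen}(a) are of the third kind for both $\eps$ and~$\eps'$. So both lifts are trivial by Lemma~\ref{lem_nu}, and $o_K=0$.

\textsl{Type~I.} Fix the set of classes~$D$. We claim that there is a linear function $\chi\colon\F^\Omega\to\F$ such that $o_K=\chi\circ\rho$ for all~$K$ with $[K]=D$. Given this, these cells contribute zero by Lemma~\ref{lem_plain}, which finishes the proof of Proposition~\ref{prop_1}(b).

Write $K=M\cup\eps$, where $M$ is the odd edge and $\eps$ is the principal component. With $\Sigma,\Sigma'$ as in Subsection~\ref{ss_odd}, call $K$ \textit{left} if $\eps\subset\Sigma$ and \textit{right} if $\eps\subset\Sigma'$.

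For a left cell, $\I_K$ is generated by the maps $t=T_{\eps,\eta'}$ with $\eta'\subset\Sigma'$. By~$(**)$ and Lemma~\ref{lem_compare}, both $s_M(t)$ and $s_\eps(t)$ depend only on~$\rho(t)$. Moreover, $\rho(t)$ is one of the two $[\eps]$-pairs, and these are linearly independent in~$\F^\Omega$. So $o_K=\chi\circ\rho$ for some linear~$\chi$.

The same~$\chi$ serves all left cells with classes~$D$, because they form a single $\I$-orbit. Indeed, $D$ determines which holes lie in~$\Sigma$ and which two of them are enclosed by~$\eps$. So some $g\in\Mod(S)$ takes~$K$ to any other such cell, respecting the orientations and classes of the components. Then $g$ fixes $a_1,a_2,a_3$. In a symplectic basis extending~$A$, it acts by a matrix $\left(\begin{smallmatrix}I&P\\0&I\end{smallmatrix}\right)$ with $P$ symmetric. The group of these matrices is generated by the images of the twists about $\alpha_1,\alpha_2,\alpha_3$ and about three curves in~$\Sigma'$, one of class $\pm a_i\pm a_j$ for each pair $\{i,j\}$. These twists fix~$K$, so we can use them to correct~$g$ to an element of~$\I$.

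Finally, let $K'=M\cup\eta'$ be a right cell with classes~$D$, and let $t=T_{\eps,\eta'}$, with $\eps\subset\Sigma$, be one of the generators of~$\I_{K'}$. Orient $\eps$ so that $[\eps]=[\eta']$. Then $K=M\cup\eps$ is a left cell with classes~$D$, and $s_{\eta'}(t)=s_\eps(t)$ by Lemma~\ref{lem_compare}. Hence $o_{K'}(t)=o_K(t)=\chi(\rho(t))$. This proves the claim.\qed

\section{Proof of Proposition~\ref{prop_2}}\label{s_proof2}

Each part is a single application of Lemma~\ref{lem_parity}.

\subsection{Part~(a)}\label{ss_a}
By symmetry, it suffices to show that $z_{A,a_2}(y)+z_{A,a_3}(y)=0$. Take a form with $\omega(a_1)=0$ and $\omega(a_2)=\omega(a_3)=1$, and put $v=a_2+a_3$ and $f=f_{\omega,v}$. Let $\CE$ consist of all neutral edges at $A$-vertices, and all even edges at $A$-vertices whose even curve encloses the hole~$p_1$.

A $2$-cell~$K$ with an edge in~$\CE$ contains an $A$-vertex. If it has an even component of class $\pm a_2\pm a_3$, then $f|_{\I_K}=0$ by~\eqref{eq_f}. So assume that each even component of~$K$ encloses $p_1$ or~$q_1$.

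\textsl{Type~I.} Both $\omega$ and~$\omega^v$ equal~$1$ on the principal component. So $f|_{\I_K}=0$ by~$(*)$.

\textsl{Type~II.} Exactly one of the curves $\eps,\eps'$ encloses~$p_1$, so $K$ has one edge in~$\CE$. This holds for all cells with the same set of classes. By Lemma~\ref{lem_plain} for $\omega$ and~$\omega^v$, their total contribution is zero.

\textsl{Type~III.} These are the cells of type~III with loop of class $a_2$ or~$a_3$. Again $K$ has exactly one edge in~$\CE$. By Lemma~\ref{lem_mu}, $f|_{\I_K}=\mu_K$. These cells contribute $z_{A,a_2}(y)+z_{A,a_3}(y)$.

\textsl{Type~IV.} The neutral edge of~$K$ lies in~$\CE$. In the crossing edges $N\cup\eps$ and $N'\cup\eps$, the curve~$\eps$ cuts off the two different pairs of pants of $S\setminus K$. Exactly one of these lies on the left of a curve of class~$a_1$. Indeed, if $j=1$, they lie on opposite sides of~$\alpha_1$. If $i=1$, they lie in the same side of the bounding pair $\{\alpha_1,\eps'\}$, which is on the left of one of these curves and on the right of the other. So $K$ has two edges in~$\CE$ and does not contribute.

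Lemma~\ref{lem_parity} now gives the required equality.

\subsection{Part~(b)}
We may assume that $\Xi_a$ is nonempty. Then $a\cdot x=0$, and there is a form with $\omega(a)=1$ and $\omega(x)=0$. Put $f=f_{\omega,x}$. Let $\CE$ be the set of edges that contain a curve of class~$a$ and a bounding pair whose class is congruent to $x+a$.

Let $K$ be a $2$-cell with an edge in~$\CE$. It contains a bounding pair $\{\gamma,\gamma'\}$ of class $c\equiv x+a$, and a curve~$\alpha$ of class~$a$. Since $x\not\equiv0$, the curve~$\alpha$ is not in the pair and lies inside one of its sides. A side contains at most two components of~$K$, and it is disconnected by them exactly when there are two. As $S\setminus K$ has three components, this happens for exactly one side.

If this is the side containing~$\alpha$, then the second curve in it has class $\pm a\pm c\equiv x$. So $f|_{\I_K}=0$ by~\eqref{eq_f}.

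Otherwise $K=\gamma\cup\gamma'\cup\alpha\cup\beta\cup\beta'$, where $\beta,\beta'$ lie in the side not containing~$\alpha$. Then $c=\pm[\beta]\pm[\beta']$, and $A=\{a,[\beta],[\beta']\}$ is a basis of a Lagrangian subgroup. Use the coefficients $m,m'$ of $\gamma,\gamma'$ as coordinates on the polygon~$K$. The coefficient of~$\alpha$ is constant, and those of $\beta,\beta'$ are affine functions of $m+m'$. So the polygon is
$$
\{\,m\ge0,\quad m'\ge0,\quad r_0\le m+m'\le r_1\,\}
$$
for some $0\le r_0<r_1$. Its edges in~$\CE$ are those on which $m+m'$ is constant. There are two of them if $r_0>0$, and one if $r_0=0$.

In the latter case, the point $m=m'=0$ shows that $x$ has nonnegative coordinates in the basis~$A$. These coordinates are odd, because $x\equiv a+c\equiv a+[\beta]+[\beta']$. Hence $A\in\Xi_a$, and $K$ has type~III with respect to~$A$, with loop~$\alpha$. Conversely, every cell of type~III with respect to some $A\in\Xi_a$, with loop of class~$a$, arises in this way, and it determines~$A$. For such a cell $\omega(c)=\omega(x+a)=1$, so $f|_{\I_K}=\mu_K$ by Lemma~\ref{lem_mu}.

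Thus Lemma~\ref{lem_parity} reads $\sum_{A\in\Xi_a}z_{A,a}(y)=0$. This completes the proof of Proposition~\ref{prop_2}, and with it the proof of Theorem~\ref{thm_main}.\qed

\end{document}
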